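\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\theta{\vartheta}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Rigidity of core inverse limit spaces of tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homeomorphisms between the core inverse limit spaces of tent maps with slopes in $(\sqrt2,2]$. We prove that standard planar attractors of different slopes are never carried onto each other by a homeomorphism of the sphere, and that cores of different slopes are never related by a H\"older or by a non-singular homeomorphism. For arbitrary homeomorphisms we prove the Core Ingram Conjecture under a condition on one of the two maps. This condition holds for all long-branched maps, for all Fibonacci-like maps, and for some maps with dense critical orbit.
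\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the early 1990s, Ingram conjectured that tent maps with different slopes have non-homeomorphic inverse limit spaces. This was proved by Barge, Bruin and \v Stimac \cite{BBS}. For a slope $s\in(\sqrt2,2]$, the space in question consists of an indecomposable continuum $X_s$, the {\em core}, and a ray converging to it, and the proof in \cite{BBS} recovers $s$ from the way in which the ray is folded. However, it is the core that carries the dynamics, appears as a planar attractor \cite{BaMa,BrDi,Br1}, and serves as a model for H\'enon and Lozi attractors. The assertion that $X_s$ alone determines $s$ is known as the {\em Core Ingram Conjecture}.

It has been proved for three classes of maps: those with finite critical orbit \cite{Ka,St}, those with non-recurrent critical point \cite{ABC}, and pairs of Fibonacci-like maps \cite{BS}. In all three the critical orbit is nowhere dense, whereas it is dense for almost every slope \cite{BrMi}. The work of Alvin, Anu\v si\'c, Bruin and \v Cin\v c \cite{AABC} shows how much the local structure changes with recurrence. A recurrent infinite critical orbit produces uncountably many endpoints, of up to three different types. If the orbit is dense, then every point is a folding point, i.e., no point has a Cantor set of arcs as a neighbourhood. For generic slopes, each core even contains copies of all the others \cite{BBD}. The position of $X_s$ in the plane has been analysed by means of prime ends \cite{3G,AC}, but the resulting invariant, the height, is constant on whole intervals of slopes.

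The aim of this paper is to prove rigidity results which need no control of the recurrence. Let $s,t\in(\sqrt2,2]$ and let $h:X_s\to X_t$ be a homeomorphism. We show that $s=t$ in each of the following cases.
\begin{itemize}
\item[(i)] Both cores are embedded as standard attractors and $h$ extends to a homeomorphism of the sphere (Theorem~\ref{thm:planar}).
\item[(ii)] The map $h$ is H\"older continuous, or it is non-singular for the natural invariant measures (Theorem~\ref{thm:holder}).
\item[(iii)] The map $h$ is arbitrary, and the tent map of slope $s$ satisfies the combinatorial condition \eqref{eq:star} (Theorem~\ref{thm:tame}).
\end{itemize}
Cases (i) and (ii) concern all slopes, and in no case is $h$ assumed to respect the dynamics. Thus a standard attractor, regarded merely as a subset of the sphere, determines the tent map that produced it. Case (iii) assumes nothing about $t$. It contains the non-recurrent and Fibonacci-like cases, and adds all long-branched maps as well as some maps with dense critical orbit (Proposition~\ref{prop:dense}). The cores of the latter have no indecomposable proper subcontinua, which gives a negative answer to the problem posed in \cite[Appendix A]{AABC}.

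All of this follows from one criterion, Theorem~\ref{thm:main}. For infinite critical orbits it says that if $h$ takes a single {\em regular} point to a regular point, then $s=t$ and $h$ permutes the arc-components of periodic points in the same way as a power of the shift. We make no claim about homeomorphisms which fail this criterion, so the conjecture for arbitrary $h$ is obtained only in case (iii).

The main tool is Theorem~\ref{thm:sym}: a limit of approximate symmetries of the iterates of a tent map is an exact symmetry. Approximate reflections were studied in \cite[Section 3]{BBS}. Our statement covers all approximate symmetries and has a different proof; it can be seen as an analogue of Moss\'e's recognisability theorem \cite{Mo}. We apply it to limits of rescalings of $h$, an idea used for tiling spaces by Kwapisz \cite{Kw}. The slope is then read off from the nested symmetric intervals at the fixed point, which also appear in \cite{ABC,BS}.

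The paper is organised as follows. Section~\ref{sec:prel} fixes the notation and counts laps. Section~\ref{sec:subcon} introduces the depth of a subcontinuum, regular points and tame cores. Approximate symmetries are treated in Section~\ref{sec:sym}, and the criterion and its consequences in Section~\ref{sec:homeo}. Appendix~\ref{sec:app} constructs a tame core with dense critical orbit.

\section{Preliminaries and notation}\label{sec:prel}

We write the tent map as $T(x)=T_s(x)=1-s|x|$, where $s\in(\sqrt2,2]$. The critical point is $0$, and $c_n:=T^n(0)$. We restrict $T$ to $I=I_s:=[c_2,c_1]=[1-s,1]$, which contains the fixed point $r=1/(1+s)$. An {\em interval} is a non-degenerate closed subinterval $J$ of $I$; its length is $|J|$ and its interior is $J^\circ$. A point $z$ is {\em precritical of order} $k\ge0$ if $T^k(z)=0$. If both $J$ and $T(J)$ contain $0$, then $T^2(J)=I$. Hence for every interval $J$,
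\begin{equation}\label{eq:leo}
T^2(J)=I\qquad\text{or}\qquad |T^2(J)|\ge s^2|J|/2 .
\end{equation}

The core inverse limit space is
$$X=X_s:=\{(\ldots,x_{-1},x_0): x_{-n}\in I,\ T(x_{-n-1})=x_{-n}\text{ for all }n\ge0\},$$
with the metric $\sum_{n\ge0}2^{-n}|x_{-n}-y_{-n}|$. The shift homeomorphism $\sigma$ applies $T$ to every coordinate. We put $\pi_0(x)=x_0$ and $\pi_n=\pi_0\circ\sigma^{-n}$ for all $n\in\Z$, so that $T\circ\pi_{n+1}=\pi_n$. The continuum $X$ is indecomposable. The {\em composant} of a point is the union of the proper subcontinua containing it.

The space $X$ has finitely many folding points exactly when the critical orbit is finite \cite[Sections 1 and 4]{AABC}, and two cores of this kind are homeomorphic only if their slopes agree \cite{Ka,St}. So in proving $s=t$ we may disregard this case. {\em Unless stated otherwise, critical orbits are infinite from now on.} Then $s<2$, the points $c_n$, $n\ge1$, are distinct and not precritical, and every precritical point has a unique order.

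\subsection{Cutting times}
We recall some facts from \cite{BB} and \cite[Section 2.1]{AABC}. Let $1=S_0<S_1<\cdots$ be the cutting times. The kneading map is given by $S_k-S_{k-1}=S_{Q(k)}$ and $Q(0)=0$, and $Q(k)<k$ for $k\ge1$. Let $d_0>d_1>\cdots$ be the positive closest precritical points, so $d_k$ has order $S_k$, and put $d_{-1}=1$. For $S_{k-1}<n\le S_k$, the map $T^n$ sends $[0,d_{k-1}]$ affinely onto the Hofbauer level $D_n$, whose endpoints are $c_n$ and $c_{n-S_{k-1}}$. Put
$$v_k:=|c_{S_k}|=s^{S_k}d_k .$$
Then for $k\ge1$ and $q=Q(k+1)$,
\begin{equation}\label{eq:vk}
d_q<v_k<d_{q-1}\qquad\text{and}\qquad v_{k+1}=s^{S_q}(v_k-d_q).
\end{equation}
The map $T$ is {\em long-branched} if $Q$ is bounded. This is the case whenever the critical point is non-recurrent. Following \cite{BS}, $T$ is {\em Fibonacci-like} if $Q$ is eventually non-decreasing and $Q(k+1)>Q(Q(k)+1)$ for all large $k$.

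\subsection{Laps}
A {\em lap} of $T^n|_J$ is a maximal subinterval of $J$ on which $T^n$ is affine. It is {\em full} if its image is $I$.

\begin{lemma}\label{lem:laps}
For every $\lambda>1$ there is $C$ such that the following hold for every interval $J$ and every $n\ge0$.
\begin{itemize}
\item[(a)] Some lap of $T^n|_J$ is mapped onto $T^n(J)$.
\item[(b)] $T^n|_J$ has at most $C(\lambda^n+s^n|J|)$ laps.
\item[(c)] If $s^n|J|\ge C\lambda^n$, then $T^n|_J$ has at least $s^n|J|/C$ full laps.
\end{itemize}
\end{lemma}

\begin{proof}
An interval containing $0$ has the same image as its longer half, and (a) follows by induction.

For (b), take $M$ with $2^{1/M}<\min\{\lambda,s\}$, and take $\delta>0$ smaller than the distances between the turning points of $T^M$. On an interval $J'$ the map $T^M$ has at most $2+|J'|/\delta$ laps. So the number $L_n$ of laps of $T^n|_J$ satisfies $L_{n+M}\le 2L_n+s^n|J|/\delta$. Iterating this gives (b), say with constant $C_0$.

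For (c), use \eqref{eq:leo} to find $N$ such that $T^N$ maps every interval of length at least $1/(4C_0)$ onto $I$. Let $C\ge\max\{C_0,4s^N\}$. The hypothesis gives $n\ge N$ and $u:=s^{n-N}|J|\ge\lambda^{n-N}$. Hence $T^{n-N}|_J$ has at most $2C_0u$ laps, and their images have total length $u$. The images shorter than $1/(4C_0)$ contribute at most $u/2$, so there are at least $u/4$ others. By (a), each of the corresponding laps contains a full lap of $T^n$.
\end{proof}

In particular, the number of laps of $T^n$ on $I$ is $O(s^n)$.

\section{Subcontinua}\label{sec:subcon}

\subsection{Depth and length}
The {\em depth} of a non-degenerate proper subcontinuum $H\subset X$ is the integer
$$\dep H:=\max\{n\in\Z:\pi_n(H)=I\}.$$
By \eqref{eq:leo}, with $\theta=\sqrt2/s<1$,
\begin{equation}\label{eq:depth}
|\pi_n(H)|\le4\,\theta^{\,n-\dep H}\qquad\text{for all }n\in\Z .
\end{equation}
As in \cite{BdCH}, an arc $A$ is {\em $n$-flat (over $J$)} if $\pi_n$ maps it homeomorphically onto an interval $J$. It is then also $(n+1)$-flat. An arc is {\em flat} if it is $n$-flat for some $n$. An $n$-flat arc over $I$ will be called a {\em full $n$-arc}. We denote by $N_n(A)$ the largest number of non-overlapping full $n$-arcs in an arc $A$.

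The {\em length} $\ell(A)\in(0,\infty]$ of an arc is the total variation of $\pi_0$ on it. The variation of $\pi_n$ is then $s^{-n}\ell(A)$. Hence $\diam A\le2\ell(A)$, and $\ell(A)=s^n|\pi_n(A)|$ if $A$ is $n$-flat. For such an arc and $j\le n$, Lemma~\ref{lem:laps}(c) says that
\begin{equation}\label{eq:count}
s^{-j}\ell(A)\ge C\lambda^{n-j}\quad\Longrightarrow\quad N_j(A)\ge s^{-j}\ell(A)/C .
\end{equation}

Parts (a) and (b) of the next lemma are known, cf.\ \cite{BrBr} and \cite[Section 3]{BdCH}.

\begin{lemma}\label{lem:flat}
Let $H$ be a non-degenerate proper subcontinuum.
\begin{itemize}
\item[(a)] If $\dep H\ge n$, then $H$ contains a full $n$-arc.
\item[(b)] An arc which lies in the interior of another arc is flat.
\item[(c)] If $H$ meets an $n$-flat arc $A$ and $\pi_n(H)\subset\pi_n(A)^\circ$, then $H\subset A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:laps}(a), each map $T:\pi_{j+1}(H)\to\pi_j(H)$ has a continuous right inverse. Compose these for $j\ge n$.

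(b) Write the arc as $A=A'\cap A''$, where $A'$ and $A''$ are arcs extending it at opposite ends. If $A$ is not flat, then $c_1\in\pi_j(A)$ for infinitely many $j$. For these $j$ the intervals $\pi_j(A')$ and $\pi_j(A'')$ are nested. So $A'$ and $A''$ are nested, a contradiction.

(c) For $j\ge n$, the map $T$ sends the endpoints of $\pi_{j+1}(A)$ to those of $\pi_j(A)$. By induction, $\pi_j(H)\subset\pi_j(A)^\circ$ for all $j\ge n$.
\end{proof}

\begin{lemma}\label{lem:homeo}
Let $h:X_s\to X_t$ be a homeomorphism.
\begin{itemize}
\item[(a)] $\dep h(H)\to\infty$ as $\dep H\to\infty$. If $h$ is H\"older continuous, then there is $\alpha>0$ such that $\dep h(H)\ge\alpha\dep H$ whenever $\dep H$ is large.
\item[(b)] There is $\kappa>0$ with the following property. For every $\delta>0$ and all sufficiently large $n$, every $n$-flat arc $A$ with $|\pi_n(A)|\ge\delta$ satisfies $\ell(h(A))\ge\kappa\,\ell(A)$.
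\end{itemize}
\end{lemma}

\begin{proof}
(a) A continuum of depth $n\ge0$ is $2^{1-n}$-dense. Conversely, if a continuum $H'$ is $\eps$-dense, then $|\pi_m(H')|\ge1$ for all $m\ge0$ with $2^m\eps\le1/5$. By \eqref{eq:depth}, $\dep H'\ge\log_2(1/\eps)-O(1)$ as $\eps\to0$. Both claims follow.

(b) Full $0$-arcs have diameter at least $1$. Since $h^{-1}$ is uniformly continuous, the diameters of their images, and hence the lengths of their images, are bounded below. Now apply \eqref{eq:count} with $j=0$ and $\lambda=\sqrt2$.
\end{proof}

\subsection{Regular points}

\begin{definition}\label{def:regular}
A point $x\in X$ is {\em regular} if there are $\delta>0$ and $C$ such that for every large $n$ there is $m\in[n,Cn]$ for which $x$ lies in an $m$-flat arc over $[\pi_m(x)-\delta,\pi_m(x)+\delta]$.
\end{definition}

Let $\mu_s$ be the ergodic $\sigma$-invariant measure on $X_s$ which projects to the absolutely continuous invariant probability measure of $T_s$.

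\begin{lemma}\label{lem:regular}
Almost every point for $\mu_s$ is regular. If a composant is invariant under $\sigma^p$ for some $p\ge1$, then all its points are regular.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1(a)]{BdCH}, the arc-component of almost every point is a continuous injective image of the real line. By Lemma~\ref{lem:flat}(b), such a point is interior to a flat arc. So for some $\delta>0$, the set of $x$ lying in a $0$-flat arc over $[x_0-\delta,x_0+\delta]$ has positive measure. Almost every backward orbit visits this set with positive frequency, which gives the first claim.

Periodic points of $T$ are not precritical and lie in $I^\circ$, so periodic points of $\sigma$ are regular. By \eqref{eq:depth} and Lemma~\ref{lem:flat}(c), every point in the composant of a regular point is regular, with $\delta/2$ in place of $\delta$. Finally, suppose that a proper subcontinuum $H$ contains $x$ and $\sigma^p(x)$. By \eqref{eq:depth}, the points $\sigma^{-ip}(x)$ converge to a periodic point $y$, and $\{y\}\cup\bigcup_{i\ge0}\sigma^{-ip}(H)$ is a continuum whose $n$-th projections have lengths tending to $0$. So it is proper, and $x$ is in the composant of $y$.
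\end{proof}

\subsection{Tame cores}
Arcs of a given depth can be arbitrarily long, as in a $\sin(1/x)$-continuum. The next definition allows this, as long as most of the length is spent on large oscillations.

\begin{definition}\label{def:tame}
The core $X$ is {\em tame} if there is $K\in\N$ with the following property. From every flat arc $A$, of depth $n$ say, one can remove at most $K$ subarcs of depth less than $n$ so that the rest has total length at most $Ks^nN_{n-K}(A)$.
\end{definition}

\begin{proposition}\label{prop:tame}
Assume that there are $C>0$ and $\lambda\in[1,s)$ such that for every $k\ge1$,
\begin{equation}\label{eq:star}
Q(Q(k)+1)\le C\qquad\text{or}\qquad |c_{S_k}|\le C\lambda^{S_k-S_{k-1}}\,|c_{S_{k-1}}| .
\end{equation}
Then $X$ is tame.
\end{proposition}

\begin{proof}
Put $\eps_q=C(\lambda/s)^{S_q}$ and fix an integer $k_0\ge C$ with $\sum_{q>k_0}\eps_q<1/2$. Call an index $k$ {\em deep} if $Q(k+1)>k_0$, or equivalently if $v_k<d_{k_0}$. Deep indices exceed $k_0$. A {\em chain} is a sequence $k_1,\ldots,k_p$ of deep indices with $k_{i+1}\le Q(k_i+1)$. In a chain,
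$$d_{k_{i+1}}\ge(1-\eps_{k_{i+1}})\,v_{k_i}.$$
Indeed, if $k_{i+1}<Q(k_i+1)$, this follows from the first part of \eqref{eq:vk}. If $k_{i+1}=Q(k_i+1)$, then the second alternative of \eqref{eq:star} holds for $k=k_i+1$, and we use the second part of \eqref{eq:vk}. Since $v_{k_i}=s^{S_{k_i}}d_{k_i}>2d_{k_i}$, chains are strictly decreasing. Therefore
\begin{equation}\label{eq:chain}
d_{k_p}\ge\tfrac12\,s^{S_{k_1}+\cdots+S_{k_{p-1}}}\,d_{k_1}.
\end{equation}

We first show that there is $C_1$ such that, for all $n$ and $k$, every $n$-flat arc $P$ over $\pm[0,d_k]$ satisfies
\begin{equation}\label{eq:P}
\ell(P)\le C_1s^{\dep P}.
\end{equation}
Put $k_1=k$ and $k_{i+1}=Q(k_i+1)$. Let $k_p$ be the first term which is not deep, and let $j=S_{k_1}+\cdots+S_{k_p}$. For $i<p$, the map $T^{S_{k_i}}$ sends $[0,d_{k_i}]$ affinely onto $\pm[0,v_{k_i}]\supset\pm[0,d_{k_{i+1}}]$, and $T^{S_{k_{i+1}}}$ is affine on $\pm[0,v_{k_i}]$. So \eqref{eq:chain}, applied to $k_1,\ldots,k_{p-1}$, gives $|\pi_{n-j}(P)|\ge s^jd_k/2$; this is trivial if $p=1$. Hence $\ell(P)=s^nd_k\le4s^{n-j}$. Moreover $|\pi_{n-j}(P)|\ge v_{k_p}>d_{k_0}$, so $\dep P\ge n-j-O(1)$ by \eqref{eq:depth}. This proves \eqref{eq:P}.

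Now let $A$ be a flat arc. After applying a power of $\sigma$ we have $\dep A=0$. Fix $L\ge0$, independent of $A$, such that $|\pi_n(A)|<d_{k_0}$ for $n\ge L$. If $A$ is $L$-flat, then $\ell(A)\le2s^L$ and nothing has to be removed. Otherwise let $n_1>L$ be minimal such that $A$ is $n_1$-flat. The zero of $\pi_{n_1}$ divides $A$ into two arcs, which we treat separately. Let $E_1$ be one of them.

Suppose that $E_i$ is $n_i$-flat over $\pm[0,a_i]$. We stop if $E_i$ is $L$-flat, or if $i>1$ and $\ell(E_i)<\ell(P_{i-1})$. Otherwise define $k_i$ by $d_{k_i}<a_i\le d_{k_i-1}$. Let $P_i$ be the part of $E_i$ over $\pm[0,d_{k_i}]$, let $E_{i+1}$ be the closure of the rest, and put $n_{i+1}=n_i-S_{k_i}$. The arc $E_i$ is $n_{i+1}$-flat, so $n_{i+1}>L$. The images of $P_i$ and $E_{i+1}$ under $\pi_{n_{i+1}}$ have the common endpoint $0$ and lengths $v_{k_i}$ and $a_{i+1}$. Hence $k_i$ is deep. If the process continues, then $a_{i+1}\ge v_{k_i}$, so $k_{i+1}\le Q(k_i+1)$.

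We end with $E_1=P_1\cup\cdots\cup P_p\cup E_{p+1}$, where $k_1,\ldots,k_p$ is a chain. By \eqref{eq:chain} and \eqref{eq:P},
$$\tfrac12\ell(P_i)\le\ell(P_j)\le C_1\quad\text{for }i\le j,\qquad \ell(E_{p+1})\le\max\{C_1,2s^L\}.$$
The map $T^{S_k}$ is even, is $s^{S_k}$-Lipschitz and vanishes at $d_k$. So it maps $[-u,u]$ into $[-s^{S_k}u,s^{S_k}u]$ whenever $u\ge d_k$. By induction on $i$,
$$|\pi_{n_i}(x)|\le s^{-n_i}\max_{j\le i}\ell(P_j)\qquad\text{for }x\in P_1\cup\cdots\cup P_i .$$
Remove the longest initial union $P_1\cup\cdots\cup P_i$ in which all lengths are at most $1/2$. Its image under $\pi_0$ has length at most $1$, so its depth is negative. Each remaining $P_j$ is longer than $1/4$. By \eqref{eq:P} it contains a full $(-K)$-arc, provided $K$ is large enough. So what remains of $A$ has length at most $C_1N_{-K}(A)+2\max\{C_1,2s^L\}$. As $N_{-K}(A)\ge1$, this is at most $KN_{-K}(A)$ for large $K$.
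\end{proof}

\begin{remark}\label{rem:classes}
Long-branched maps satisfy the first alternative of \eqref{eq:star}. Fibonacci-like maps satisfy the second with $\lambda=1$. Indeed, for large $k$, \eqref{eq:vk} gives first $v_k<v_{Q(k)}$ and then $v_{k-1}<2d_{Q(k)}$. Therefore $v_k<2d_{Q(k+1)}\le2d_{Q(k)}<2v_{k-1}$. Note that the second alternative with $\lambda=s$ holds for every tent map.
\end{remark}

\section{Approximate symmetries}\label{sec:sym}

\begin{definition}
A homeomorphism $\gamma:J\to J'$ between intervals is an {\em $(\eps,n)$-symmetry} if $|T^n\circ\gamma-T^n|\le\eps$ on $J$. It is a {\em symmetry} if $T^n\circ\gamma=T^n$ on $J$ for some $n\ge0$.
\end{definition}

We identify $\gamma$ with its graph. Convergence refers to the Hausdorff metric on the compact space of subcontinua of $I\times I$.

\begin{lemma}\label{lem:sym}
\begin{itemize}
\item[(a)] There is $C$ such that every $(\eps,n)$-symmetry changes distances by at most $C\eps$. In particular, symmetries are isometries.
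\item[(b)] Let $\gamma:J\to J'$ be a symmetry, and let $z\in J^\circ$ be a precritical point of least order $k$. Then $T^k$ is affine on $J$ and on $J'$, $T^k(\gamma(z))=0$, and $T^{k+1}\circ\gamma=T^{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On each of the $O(s^n)$ laps of $T^n|_{[x,y]}$, the variation of $T^n\circ\gamma$ is at least that of $T^n$ minus $2\eps$. Hence $s^n|\gamma(x)-\gamma(y)|\ge s^n|x-y|-C\eps s^n$. The same applies to $\gamma^{-1}$.

(b) Let $x\in J^\circ$ be precritical of order $j$, and take $n>j$ with $T^n\circ\gamma=T^n$. Then $x$ is a turning point of $T^n$, hence so is $\gamma(x)$. Thus $\gamma(x)$ is precritical of some order $j'<n$, and $c_{n-j}=c_{n-j'}$ forces $j=j'$. The same holds for $\gamma^{-1}$. So $T^k$ is affine on $J$ and $J'$ and vanishes at $z$ and $\gamma(z)$. It follows that $|T^k\circ\gamma|=|T^k|$.
\end{proof}

Part (b) has three consequences.
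\begin{itemize}
\item[(S1)] If the reflection of $J$ in its midpoint is a symmetry, then the midpoint is precritical of some order $k$, and $T^k$ is affine on $J$. In particular $s^k|J|\le2$.
\item[(S2)] A non-trivial translation $J\to J'$ with $J^\circ\cap J'\ne\emptyset$ is not a symmetry, since $T^k$ would be injective on $J\cup J'$ and have two zeros there.
\item[(S3)] A non-degenerate limit of symmetries is a symmetry, since $k$ is bounded in terms of $|J|$.
\end{itemize}

Let $\gamma:J\to J'$ be a homeomorphism, and suppose that $T^k$ is injective on an interval $J_1\subset J$ and on $\gamma(J_1)$. Then we call $T^k\circ\gamma\circ(T^k|_{J_1})^{-1}$ a {\em $k$-th descendant} of $\gamma$. Descendants of descendants are descendants, and descendants of isometries are isometries. For $k\le n$, a $k$-th descendant of an $(\eps,n)$-symmetry is an $(\eps,n-k)$-symmetry, with the same $\eps$.

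\begin{proposition}\label{prop:K}
There is a compact set $\K$ of isometries between intervals, containing no symmetry, such that every isometry which is not a symmetry has a $k$-th descendant in $\K$ for some $k\ge1$.
\end{proposition}

\begin{proof}
The {\em size} of an isometry is the length of its domain. An isometry is {\em free} if none of its restrictions to intervals is a symmetry. Descendants of free isometries are free. A {\em critical reflection} is a map $x\mapsto2c_j-x$, $j\ge1$, on an interval with endpoint $c_j$.

{\em Step 1. There is $\delta_1>0$ such that every isometry has a $k$-th descendant of size $\delta_1$ with $k\ge1$.}
Take $\delta_1$ smaller than the distances between the turning points of $T^4$. If $\gamma$ has size at most $\delta_1$, its domain splits into at most three intervals on which $T^4$ and $T^4\circ\gamma$ are injective. So it has a descendant which is larger by a factor of at least $s^4/3>4/3$. Start from any first descendant, repeat this, and restrict.

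{\em Step 2. An isometry $\gamma:J\to J'$ which is neither free nor a symmetry has a critical reflection as a $k$-th descendant with $k\ge1$.}
For some $k\ge1$ there is a maximal interval in $J$ on which $T^k\circ\gamma=T^k$. It has an endpoint $x\in J^\circ$. Just beyond $x$, the maps $T^k$ and $T^k\circ\gamma$ have opposite slopes. So one of them turns at $x$, and their common value at $x$ is some $c_j$. A short interval beyond $x$ gives the required descendant.

{\em Step 3. There is $\delta\in(0,\delta_1]$ such that every critical reflection has a descendant of size $\delta$ which is free or a critical reflection.}
If $s$ is not an algebraic integer, put $\delta=\delta_1$. If $s$ is an algebraic integer of degree $d$, take $M$ with $(2M+1)^{1/M}\le s^{1/(2d)}$, and take $\delta\le\delta_1$ with $2\delta<|c_i|$ for $1\le i\le M$.

A critical reflection at $c_j$ of size $u_j$ has as descendants critical reflections at $c_n$, $n\ge j$, with sizes
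$$u_{n+1}=s\min\{u_n,|c_n|\}.$$
If one of them is free, we use Step 1. If some $u_n\ge\delta$, we restrict. Assume by contradiction that neither happens.

Every affine branch of $T^k$ has the form $\pm s^kx+\sum_{i=0}^{k-1}\pm s^i$. For each $n\ge j$, the identity $T^k(2c_n-x)=T^k(x)$ holds on some interval for some $k$. Comparing constant terms gives the second of the two expressions
$$c_n=\sum_{i=0}^{n-1}\pm s^i=\sum_{i=1}^{k}a_is^{-i},\qquad a_i\in\{-1,0,1\}.$$
So $s$ is an algebraic integer. We now argue as in Garsia's separation lemma \cite{Ga}. Let $\tau$ be a complex embedding of $\mathbb Q(s)$. If $|\tau(s)|\le1$, the first expression gives $|\tau(c_n)|\le n$. Otherwise the second gives $|\tau(c_n)|\le1/(|\tau(s)|-1)$. The norm of a non-zero algebraic integer has modulus at least $1$, so for all large $L$,
\begin{equation}\label{eq:sep}
|c_n|\ge L^{-d}\quad\text{and}\quad|c_n-c_{n'}|\ge L^{-d}\qquad\text{for distinct }n,n'\in[j,L].
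\end{equation}
Let $p$ be the least integer with $s^p>2L^d$, and call $n\ge j$ a {\em return} if $|c_n|<u_n$. There is a first return, since $u_n$ is bounded. After a return $n\le L$ we have $u_{n+i}=s^i|c_n|\ge s^iL^{-d}$ up to the next return, which therefore comes within $p$ steps. So the number of returns in $[j,L]$ is at least a constant times $L/\log L$.

On the other hand, let $n<n'$ be consecutive returns. For $1\le i\le n'-n$, the point $c_i$ is an endpoint of $[c_{n+i}-u_{n+i},c_{n+i}+u_{n+i}]$. Hence $c_{n+i}$ has the sign of $c_i$ for $1\le i<n'-n$. Also $|c_{n'-n}|<2\delta$, so $n'-n>M$. Thus, for a return $n$, the signs of $c_n,\ldots,c_{n+p-1}$ are determined by the positions of the returns in this window and the signs at these returns. There are at most $(2M+1)^{\lceil p/M\rceil}=O(\sqrt L)$ possibilities. Two returns $n\ne n'$ in $[j,L]$ cannot give the same signs, since then $|c_{n+p}-c_{n'+p}|=s^p|c_n-c_{n'}|>2$ by \eqref{eq:sep}. So there are only $O(\sqrt L)$ returns in $[j,L]$, a contradiction.

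{\em Step 4. Construction of $\K$.}
Let $\M$ be the set of isometries of size $\delta$ which are free or critical reflections. By Steps 1--3, every isometry which is not a symmetry has a $k$-th descendant in $\M$ with $k\ge1$.

Put $V=[r/2,3r/2]$, and let $\K_0$ be the set of translations $V\to V+\eta$ with $r/8\le|\eta|\le r/2$. By (S2), $\K_0$ contains no symmetry. The translation of $V$ by $\eta$, where $0<|\eta|<r/8$, has the translation of $V$ by $-s\eta$ as a descendant. Hence it has a descendant in $\K_0$.

Suppose that $\gamma_i\in\M$ converge to a symmetry $\gamma:J\to J'$, with $T^k\circ\gamma=T^k$. For large $i$ we have $\gamma_i=\gamma+\eta_i$ as affine maps, with $\eta_i\to0$. If $\eta_i=0$ for infinitely many $i$, these $\gamma_i$ are not free. They are then critical reflections in one point $c_j$, which is an endpoint of $J$. This makes $c_j$ a turning point of $T^k$, which is impossible. So $\eta_i\ne0$ for large $i$. Increasing $k$, we may assume that $T^k|_J$ has a full lap. Restricting $\gamma_i$ to the preimage of $V$ in this lap, we get the translation of $V$ by $\pm s^k\eta_i$ as a descendant. So $\gamma_i$ has a descendant in $\K_0$ for all large $i$.

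Therefore the closure of the set of those elements of $\M$ which have no descendant in $\K_0$ contains no symmetry. Let $\K$ be the union of this closure and $\K_0$.
\end{proof}

\begin{theorem}\label{thm:sym}
Let $\gamma_i$ be $(\eps_i,n_i)$-symmetries, where $\eps_i\to0$ and the $n_i$ are arbitrary. If the $\gamma_i$ converge to a non-degenerate continuum $\gamma$, then $\gamma$ is a symmetry.
\end{theorem}

\begin{proof}
By (S3), the set $\K$ has a compact neighbourhood $\U$ which contains no symmetry and no degenerate continuum.

Suppose that a sequence $(\gamma_i)$ violates the theorem. Its limit $\gamma$ is an isometry by Lemma~\ref{lem:sym}(a), and $n_i\to\infty$ because $\gamma$ is not a symmetry. By Proposition~\ref{prop:K}, $\gamma$ has a $k$-th descendant in $\K$ with $k\ge1$, coming from an interval $J_1$. The intervals $J_1\cap\gamma_i^{-1}(\gamma(J_1))$ give $k$-th descendants of $\gamma_i$ which converge to it. Hence $\U$ contains an $(\eps_i,n_i-k)$-symmetry for all large $i$.

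So we can choose $(\eps_i,m_i)$-symmetries $\gamma_i'\in\U$ with $m_i$ as small as possible. A subsequence converges in $\U$, and therefore also violates the theorem. By the previous paragraph, $\U$ contains an $(\eps_i,m)$-symmetry with $m<m_i$ for some $i$. This contradicts the choice of $m_i$.
\end{proof}

\section{Homeomorphisms between cores}\label{sec:homeo}

Throughout this section $h:X_s\to X_t$ is a homeomorphism.

\subsection{Rescaling limits}
Let $V\subset I_s$ be an interval. An embedding $\phi:V\to I_t$ {\em preserves symmetries} if $\phi\circ\gamma\circ\phi^{-1}$ is a symmetry of $T_t$ whenever $\gamma$ is a symmetry of $T_s$ between subintervals of $V$.

\begin{proposition}\label{prop:limit}
Let $A_i$ be $n_i$-flat arcs over $V$, with $n_i\to\infty$. Assume that $h(A_i)$ is $m_i$-flat, where $t^{m_i}s^{-n_i}$ is bounded away from $0$ and $\infty$. Then a subsequence of
$$\phi_i:=\pi_{m_i}\circ h\circ(\pi_{n_i}|_{A_i})^{-1}:V\to I_t$$
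converges uniformly to an affine embedding which preserves symmetries.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:homeo}(b) to the part of $A_i$ over an interval $J\subset V$. It gives $|\phi_i(J)|\ge|J|/C$ for large $i$, with $C$ independent of $J$. The same lemma can now be applied to $h^{-1}$, and gives $|\phi_i(J)|\le C|J|$ for large $i$. The $\phi_i$ are monotone, so a subsequence converges pointwise. Its limit $\phi$ is bi-Lipschitz, and hence the convergence is uniform.

Let $\gamma$ be a symmetry with $T_s^k\circ\gamma=T_s^k$. The points of $A_i$ over $x$ and $\gamma(x)$ have the same image under $\pi_{n_i-k}$, so their distance is at most $2^{1+k-n_i}$. As $h$ is uniformly continuous, $\phi_i\circ\gamma\circ\phi_i^{-1}$ is an $(\eps_i,m_i)$-symmetry of $T_t$ with $\eps_i\to0$. By Theorem~\ref{thm:sym}, $\phi$ preserves symmetries.

Any two full laps of $T_s^k|_V$ are related by a symmetry, so their images under $\phi$ have equal lengths. Thus $f:=|\phi'|$ has the same mean value $f_k$ on all of them. Let $x\in V^\circ$ be a Lebesgue point of $f$, and let $W\subset V$ be an interval centred at $x$. By Lemma~\ref{lem:laps}(c), for large $k$ the full laps inside $W$ have total length at least $|W|/C'$, with $C'$ independent of $W$. Therefore
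$$\limsup_{k\to\infty}|f_k-f(x)|\le\frac{C'}{|W|}\int_W|f(y)-f(x)|\,dy .$$
Letting $|W|\to0$ gives $f(x)=\lim_kf_k$. So $f$ is constant almost everywhere, and $\phi$ is affine.
\end{proof}

\begin{lemma}\label{lem:slope}
If an affine embedding $\phi:I_s\to I_t$ preserves symmetries, then $t\le s$. If moreover $t=s$, then $T^a\circ\phi=T^b$ on some interval, for some $a,b\ge0$.
\end{lemma}

\begin{proof}
Let $g(x)=(1-x)/s$ be the inverse of $T_s:[0,1]\to I_s$. For even $k\ge0$ let $U_k=g^k([1-s,s-1])$, with midpoint $z_k=g^k(0)$. The reflection of $U_k$ is a symmetry. Since $g^2(1-s)=0$ and $0<z_2<s-1$, for $k\ge2$ the point $z_{k-2}$ is an endpoint of $U_k$, and $z_k\in U_{k-2}^\circ\setminus\{z_{k-2}\}$.

By (S1), $\phi(z_k)$ is precritical of some order $j_k$, and $T_t^{j_k}$ maps $\phi(U_k)$ affinely onto a subinterval of $I_t$ which is symmetric about $0$. All other precritical points in $\phi(U_k)^\circ$ have higher order, so $j_k>j_{k-2}$. The symmetric interval has the endpoint
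$$T_t^{j_k}(\phi(z_{k-2}))=T_t^{j_k-j_{k-2}}(0).$$
This endpoint cannot be $1$, because $-1\notin I_t$. Hence $j_k-j_{k-2}\ge2$, and $j_k\ge k$. Since $t^{j_k}|\phi(U_k)|\le2$, the sequence $t^{j_k}s^{-k}$ is bounded, so $t\le s$.

If $t=s$, then $j_k-k$ is bounded, so $j_k-j_{k-2}=2$ for some $k$. The maps $T^{j_k}\circ\phi$ and $T^k$ are affine on $U_k$ and agree at $z_k$ and $z_{k-2}$. So they agree on $U_k$.
\end{proof}

The next lemma supplies arcs to which Proposition~\ref{prop:limit} applies.

\begin{lemma}\label{lem:pigeon}
For every $\beta>0$ there is $C$ with the following property. If $B\subset X_t$ is a full $m$-arc and $N_j(h^{-1}(B))\ge\beta t^ms^{-j}$, then the image under $h$ of some full $j$-arc is $j'$-flat, where $t^{j'}\le Cs^j$.
\end{lemma}

\begin{proof}
Take $C_0$ such that $T_t^i$ has at most $C_0t^i$ laps for all $i\ge0$. Let $j'$ be the least integer with $t^{j'}\ge C_0s^j/\beta$. If $j'\ge m$, then $B$ itself is $j'$-flat. Otherwise $\pi_{j'}|_B$ has fewer than $C_0t^{m-j'}\le N_j(h^{-1}(B))$ turning points. So the image of one of the full $j$-arcs has none of them in its interior.
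\end{proof}

\subsection{The rigidity criterion}

\begin{theorem}\label{thm:main}
Let $T_s$ and $T_t$ have infinite critical orbits. For a homeomorphism $h:X_s\to X_t$ the following are equivalent.
\begin{itemize}
\item[(a)] $s=t$, and there is $R\in\Z$ such that $h(y)$ lies in the arc-component of $\sigma^R(y)$ for every periodic point $y$.
\item[(b)] $h$ maps some regular point to a regular point.
\item[(c)] There is $\alpha>0$ such that, for infinitely many $n\in\N$, some $n$-flat arc $A$ satisfies $\dep h(A)\ge\alpha n$.
\item[(d)] There is $C$ such that, for infinitely many $n\in\N$, the image of some full $n$-arc is $m$-flat with $t^m\le Cs^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:regular} shows that (a) implies (b).

{\em (b) implies (c).} Let $x$ and $h(x)$ be regular, with common constants $\delta$ and $C$. For infinitely many $n$ there is an $n$-flat arc $A\ni x$ with $|\pi_n(A)|=2\delta$. By \eqref{eq:depth} and Lemma~\ref{lem:homeo}, $j:=\dep h(A)$ tends to infinity with $n$, and $\ell(h(A))\ge2\kappa\delta s^n$ for large $n$. Take $m\in[2j,2Cj]$ as in Definition~\ref{def:regular} for $h(x)$. For large $j$ we have $|\pi_m(h(A))|<\delta$, so $h(A)$ is $m$-flat by Lemma~\ref{lem:flat}(c). Hence $2\kappa\delta s^n\le2t^{2Cj}$, which gives (c).

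{\em (c) implies (d).} Take $A$ and $n$ as in (c), and put $m=\lceil\alpha n\rceil$. Then $h(A)$ contains a full $m$-arc $B$. The arc $h^{-1}(B)$ is $n$-flat. By Lemma~\ref{lem:homeo}(b) for $h^{-1}$, its length is at least $\kappa t^m$ when $n$ is large. Fix $\lambda\in(1,t^\alpha)$ and any $j\in\N$. If $n$ is large enough, then \eqref{eq:count} applies and gives $N_j(h^{-1}(B))\ge\beta t^ms^{-j}$, with $\beta>0$ independent of $j$. Now use Lemma~\ref{lem:pigeon}.

{\em (d) implies $s=t$.} Let $A_i$ be the full $n_i$-arcs given by (d), and let $m_i$ be the largest integer with $t^{m_i}\le Cs^{n_i}$. By Proposition~\ref{prop:limit} we may assume that $\phi_i\to\phi$, and Lemma~\ref{lem:slope} gives $t\le s$. The arcs $h(A_i)$ show that $h^{-1}$ satisfies (c), and hence (d). So also $s\le t$.

{\em (d) implies the rest of (a).} Now $m_i-n_i$ is constant, and $T^a\circ\phi=T^b$ on an interval $U$ by Lemma~\ref{lem:slope}. Put $R=m_i-n_i-a+b$ and $h_0=\sigma^{-R}\circ h$. Let $y$ have period $p$. Choose $u>0$ such that $[y_0-2u,y_0+2u]\subset I^\circ$ and $T^p$ is affine on this interval, and put $V=[y_0-u,y_0+u]$. Call a pair $(A,n)$ {\em $\eta$-aligned} if $A$ is $n$-flat over $V$, $h_0(A)$ is $n$-flat, and $|\pi_n\circ h_0-\pi_n|\le\eta$ on $A$.

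For every $\eta>0$ there are $\eta$-aligned pairs in which $n$ is an arbitrarily large multiple of $p$. To see this, pass to a subsequence on which $n_i$ is constant modulo $p$. Fix $l$ such that $p$ divides $n_i-b-l$ and $T^{b+l}|_U$ has a full lap $W$. Let $W'\subset W^\circ$ be the preimage of $V$. The map $T^{a+l}$ is injective on $\phi(W)$, which contains $\phi_i(W')$ for large $i$. Let $n=n_i-b-l$. In the coordinate $\pi_{n_i}$ on $A_i$, the maps $\pi_n$ and $\pi_n\circ h_0$ are $T^{b+l}$ and $T^{a+l}\circ\phi_i$. So for large $i$, the part of $A_i$ over $W'$ forms an $\eta$-aligned pair with $n$.

Next, there is $\eta_0\in(0,u)$ such that the identity is the only affine embedding $\psi:V\to I$ which preserves symmetries and is $\eta_0$-close to the identity. Indeed, take two subintervals of $V$ with distinct midpoints whose reflections are symmetries. By (S1), for $\psi$ near the identity the images of these midpoints are precritical of bounded order. They thus lie in a finite set, and $\psi$ fixes both midpoints if $\eta_0$ is small.

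By Proposition~\ref{prop:limit} for $h_0$, there is therefore $n_0$ such that every $\eta_0$-aligned pair $(A,n)$ with $n\ge n_0$ is $s^{-p}\eta_0$-aligned. In that case the part of $A$ over $[y_0-s^{-p}u,y_0+s^{-p}u]$ forms an $\eta_0$-aligned pair with $n-p$. Start from an $\eta_0$-aligned pair $(A,n)$ with $n$ a large multiple of $p$, and repeat this step. The point $x\in A$ with $\pi_n(x)=y_0$ then satisfies $|\pi_m(h_0(x))-y_0|\le\eta_0$ for all multiples $m\in[n_0,n]$ of $p$. As $n\to\infty$, these points $x$ converge to $y$. So $h_0(y)$ belongs to the set
$$\{z\in X:\pi_m(z)\in V\text{ for all multiples }m\ge n_0\text{ of }p\},$$
which is an arc through $y$.
\end{proof}

Note that (a) holds for $h$ if and only if it holds for $h^{-1}$.

\begin{corollary}\label{cor:centraliser}
If the critical orbit is infinite, then every homeomorphism of $X$ which commutes with a non-zero power of $\sigma$ is itself a power of $\sigma$.
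\end{corollary}

\begin{proof}
Such a homeomorphism $h$ preserves the set of periodic points, so it satisfies (b) and hence (a). By \eqref{eq:depth}, an arc contains at most one periodic point. So $h=\sigma^R$ on the dense set of periodic points.
\end{proof}

\subsection{The Core Ingram Conjecture for tame cores}
In the three theorems below, $s,t\in(\sqrt2,2]$ and finite critical orbits are allowed. As explained in Section~\ref{sec:prel}, it suffices to prove them when both critical orbits are infinite. In that case we show that $h$ satisfies the conditions of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tame}
If $X_s$ is tame and homeomorphic to $X_t$, then $s=t$. In particular this holds if $T_s$ satisfies \eqref{eq:star}, and so if $T_s$ is long-branched or Fibonacci-like, or if $Q(Q(k)+1)$ is bounded.
\end{theorem}

\begin{proof}
Let $K$ be as in Definition~\ref{def:tame}. Let $\B_m$ be the set of full $m$-arcs in $X_t$ which lie in the interior of another arc. It is non-empty: apply a high power of $\sigma$ to any arc lying in the interior of another, and use Lemma~\ref{lem:flat}(a). For large $m$ put
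$$n(m):=\min\{\dep h^{-1}(B):B\in\B_m\}.$$
This sequence is non-decreasing, and it tends to infinity by Lemma~\ref{lem:homeo}(a). Fix $M$ such that $T_t^M$ has at least $2K+1$ full laps.

If $n(m+M)>n(m)$ for all large $m$, then $n(m)$ grows at least linearly, and $h^{-1}$ satisfies (c).

Otherwise there are infinitely many $m$ with $n(m+M)=n(m)=:n$. Take $B\in\B_{m+M}$ such that $A=h^{-1}(B)$ has depth $n$. By Lemma~\ref{lem:flat}(b), $A$ is flat. The arc $B$ contains $2K+1$ non-overlapping arcs $B_i\in\B_m$, and each $h^{-1}(B_i)$ has depth at least $n$. Remove subarcs from $A$ as in Definition~\ref{def:tame}. A removed subarc contains none of the $h^{-1}(B_i)$, so it overlaps at most two of them. Hence some $h^{-1}(B_i)$ overlaps no removed subarc. For large $m$, Lemma~\ref{lem:homeo}(b) then gives
$$Ks^nN_{n-K}(A)\ge\ell(h^{-1}(B_i))\ge\kappa t^m .$$
So Lemma~\ref{lem:pigeon} applies to $B$ and $j=n-K$, with $\beta$ independent of $m$. Thus $h$ satisfies (d).

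The last statement follows from Proposition~\ref{prop:tame} and Remark~\ref{rem:classes}.
\end{proof}

\subsection{Planar attractors}
The core has two {\em standard embeddings} in the sphere, as the attractor of a homeomorphism which extends $\sigma$. This homeomorphism preserves orientation for the embedding of Brucks and Diamond \cite{BrDi}, which is the Barge--Martin embedding studied in \cite{3G}. It reverses orientation for the embedding of Bruin \cite{Br1}. A point $x\in X$ is {\em accessible} if some arc in the sphere meets $X$ only in $x$. We use the following known facts, for $s<2$.
\begin{itemize}
\item In Bruin's embedding, the accessible points form one arc-component \cite{AC}.
\item In the Brucks--Diamond embedding, if the height of $T$ is rational, the accessible points lie in finitely many arc-components; see \cite[Section 1.3]{3G} and \cite{AC}.
\item If the height is irrational, the kneading sequence has the form $10^{\kappa_1}110^{\kappa_2}110^{\kappa_3}11\ldots$ \cite[Lemma 2.29]{3G}. After the first symbol it consists of blocks $0$ and $11$, so $Q\le1$ and $T$ is long-branched.
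\end{itemize}

\begin{theorem}\label{thm:planar}
Embed each of $X_s$ and $X_t$ in the sphere by a standard embedding. If a homeomorphism of the sphere maps $X_s$ onto $X_t$, then $s=t$. More generally, $s=t$ if some homeomorphism $h:X_s\to X_t$ maps an accessible point to an accessible point.
\end{theorem}

\begin{proof}
If one of the two maps is long-branched, use Theorem~\ref{thm:tame}. Otherwise each core has only finitely many composants containing accessible points. These are permuted by $\sigma$, because $\sigma$ extends to the sphere. By Lemma~\ref{lem:regular} all accessible points are regular, so $h$ satisfies (b).
\end{proof}

\subsection{H\"older and non-singular homeomorphisms}

\begin{theorem}\label{thm:holder}
Let $h:X_s\to X_t$ be a homeomorphism. If $h$ is H\"older continuous, or if the measures $h_*\mu_s$ and $\mu_t$ are not mutually singular, then $s=t$.
\end{theorem}

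\begin{proof}
In the first case, Lemma~\ref{lem:homeo}(a) applied to full $n$-arcs gives (c). In the second, Lemma~\ref{lem:regular} gives (b).
\end{proof}

We end this section with two questions which the arguments above leave open.

\begin{problem}
Suppose that $h$ satisfies the conditions of Theorem~\ref{thm:main}. Does $h(x)$ lie in the composant of $\sigma^R(x)$ for every $x$?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:planar} hold for all embeddings in which some power of $\sigma$ extends to the sphere?
\end{problem}

\appendix
\section{A tame core with dense critical orbit}\label{sec:app}

Proposition A.1 of \cite{AABC} gives a tent map with dense critical orbit for which the points $c_{S_k}$ are not dense. We use the same plan of inserting admissible words into the kneading sequence one at a time, but under a stronger restriction on $Q$. The intermediate maps have strictly preperiodic critical points.

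Recall from \cite{Hof,Br0} that a map $Q$ with $Q(0)=0$ and $Q(k)<k$ for $k\ge1$ is a kneading map if and only if, in the lexicographical order,
\begin{equation}\label{eq:hof}
(Q(k+j))_{j\ge1}\succeq(Q(Q^2(k)+j))_{j\ge1}\qquad\text{for all }k\ge1 .
\end{equation}
It is renormalisable if and only if there is $k\ge2$ with $Q(j)\ge k-1$ for all $j\ge k$. A non-renormalisable kneading map with non-periodic kneading sequence belongs to a tent map of slope $s>\sqrt2$.

\begin{proposition}\label{prop:dense}
There is a tent map with dense critical orbit such that $Q(Q(k)+1)\le1$ for all $k$.
\end{proposition}

\begin{proof}
{\em Codes.} Let $x\in(0,1]$ be a point which is not precritical. Its {\em code} $(b_1,b_2,\ldots)$ is defined by requiring that $d_{b_1}<x\le d_{b_1-1}$ and that $(b_2,b_3,\ldots)$ is the code of $|T^{S_{b_1}}(x)|$. Geometrically, iterate $[0,x]$, and whenever the interval has $0$ in its interior, cut it there and keep the half containing the image of $x$. The $i$-th cut comes $S_{b_i}$ steps after the previous one and discards a piece of length $v_{b_i}$. The code is strictly decreasing in $x$. The code of $v_k$ is $(Q(k+j))_{j\ge1}$, and that of $r$ is $(1,1,\ldots)$.

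Call an index $k$ {\em wide} if $Q(k+1)\le1$, and {\em narrow} otherwise. Let $\G$ be the set of kneading maps which are eventually equal to $1$, have $Q(1)=Q(2)=0$, and satisfy
\begin{equation}\label{eq:G}
\text{if $k$ is narrow, then $Q(k)=0$ and $k$ is not a value of $Q$.}
\end{equation}
It contains $(0,0,1,1,\ldots)$, and its elements belong to tent maps. Comparing codes shows that, for $Q\in\G$, an index $k$ is wide if and only if $v_k\ge r$.

{\em Splicing.} Let $Q\in\G$. Call $x\in(0,d_0)$ {\em allowed} if its code is eventually $1$, consists of wide indices, and has $b_{i-1}=0$ whenever $i>1$ and $b_i\ge2$. We claim that then, for all large $K$,
$$Q':=(Q(1),\ldots,Q(K),0,b_1,b_2,\ldots)\in\G .$$
Property \eqref{eq:G} is clear, because the new narrow indices exceed all values of $Q'$. For \eqref{eq:hof}, fix $k_0$ with $Q(k)=1$ for all $k\ge k_0$. If $k_0\le k\le K+1$, the right-hand side begins with $0,0$ and the left-hand side does not. If $k<k_0$, the inequality is strict for $Q$. If $k=K+1+i$, the left-hand side is the code of a point of $(0,v_{Q(b_i)})$, so it is strictly larger than the code of $v_{Q(b_i)}$. These are finitely many different strict inequalities, so they persist for large $K$. This proves the claim. After the cutting time $S_{K+1}$, the new kneading sequence follows the old itinerary of $T(x)$.

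{\em Inserting a word.} Let $Q\in\G$, and let the word $w$ be the initial itinerary of all points of some interval in $[0,1]$. We show that finitely many splicings, with $K$ as large as we please, make $w$ occur in the kneading sequence.

Choose $y$ in that interval such that some iterate of $T$ maps a neighbourhood of $y$ affinely onto $I$, and maps $y$ to $r$. Let $Z_m$ be the lap of $T^m$ containing $y$. Call $m$ a {\em $y$-cut} if $0\in T^m(Z_m)^\circ$. At such a time $Z_m$ loses a piece on one {\em side} of $y$, left or right. As in the Hofbauer tower, each $y$-cut has a {\em level} $l\ge1$ with $T^m(Z_m)=D_{S_l}$, starting with $l=1$ at $m=0$. If the half containing $c_{S_l}$ is kept, the cut is a {\em climb} and the next level is $l+1$. Otherwise it is a {\em drop} and the next level is $Q(l)+1$. A $y$-cut $m>0$ of level $l$ comes $S_{Q(l)}$ steps after the previous one, and it is on the same side as that one exactly if it is a climb. We call a $y$-cut wide or narrow according to its level. From \eqref{eq:G} we get:
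\begin{itemize}
\item[(1)] Two consecutive $y$-cuts are not both narrow.
\item[(2)] A narrow $y$-cut comes one step after the previous one. If it is a drop, the next one follows one step later.
\item[(3)] The half of $D_{S_l}$ that is lost has length at least $r$, except at a narrow drop. At a wide $y$-cut both halves have length at least $r$.
\end{itemize}
Late $y$-cuts are wide and alternate sides. So we can put $m_0=0$ and let $m_{i+1}$ be the first wide $y$-cut after $m_i$ on the opposite side. Fix $N$ such that $m_N$ exceeds the length of $w$. The sides, levels and widths of the $y$-cuts up to $m_N$ depend only on finite parts of $Q$ and of the itinerary of $y$. They are therefore unaffected by splicings with large $K$, if we replace $y$ each time by a point with the same initial itinerary. After a first splicing with $x=r$, both halves at each wide $y$-cut up to $m_N$ are strictly longer than $r$.

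We arrange the following by induction on $i\le N$: {\em some $D_n$ contains $Z_{m_i+1}$, the point $c_n$ lies in the piece lost at time $m_i$, and $|T^{m_i}(c_n)|\ge r$.} For $i=0$ take $n=2$. For $i=N$, the itinerary of $c_n$ begins with $w$.

Assume this for some $i<N$. Let $e$ be the point of the piece lost at time $m_{i+1}$ with $|T^{m_{i+1}}(e)|=r$. Then $e\in D_n^\circ$, so $T^n$ maps some interval $[0,x]$ with $x<d_0$ affinely onto the interval between $c_n$ and $e$. We check that $x$ is allowed. Counting time from $n$, this interval is cut at $m_i$, at the $y$-cuts in $(m_i,m_{i+1})$ on the side of $m_i$, at $m_{i+1}$, and from then on according to the code of $r$.

A narrow drop in $(m_i,m_{i+1})$ on the side of $m_i$ would be preceded by a wide $y$-cut on the opposite side, contrary to the choice of $m_{i+1}$. So by (3) and the induction hypothesis, all discarded pieces have length at least $r$. Thus all entries of the code of $x$ are wide.

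Now consider two consecutive cuts of the interval in $[m_i,m_{i+1}]$. If there are $y$-cuts between them, these are narrow. By (1) there is just one, and it is a drop, so the corresponding entry is $1$ by (2). Otherwise the entry is $Q(l)$, where $l$ is the level of the later cut. If $Q(l)\ge2$, then $l-1$ is narrow and not a value of $Q$, so the earlier cut is a narrow climb. The $y$-cut before it is on the same side and one step earlier, so the previous entry is $0$. Hence $x$ is allowed.

Splice with $x$ and put $n'=S_{K+1}+n$. For the new map, $c_{n'}$ has the itinerary of $e$, and $D_{n'}$ has the endpoints $c_n$ and $c_{n'}$. This completes the induction.

{\em Conclusion.} Whether $w$ is the initial itinerary of an interval depends only on a finite part of $Q$. Go through all finite words beginning with $1$. Insert each one if possible, and from then on keep fixed a part of $Q$ which is long enough to preserve the outcome. The limit satisfies \eqref{eq:hof} and \eqref{eq:G}, takes the value $0$ infinitely often, and has a non-periodic kneading sequence. So it belongs to a tent map. Its critical orbit is dense in $[0,1]$, and hence in $I$. By \eqref{eq:G}, every value of $Q$ is wide.
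\end{proof}

Recall from \cite{AABC} that an endpoint is {\em nasty} if it lies in no arc.

\begin{corollary}
There is a slope $s$ with dense critical orbit such that $X_s$ is homeomorphic to no other core, has no non-degenerate indecomposable proper subcontinuum, and has no nasty endpoints.
\end{corollary}

\begin{proof}
Take $s$ from Proposition~\ref{prop:dense}. The first claim follows from Theorem~\ref{thm:tame}.

Let $H$ be a non-degenerate proper subcontinuum, and suppose that $0\in\pi_n(H)$, with $n$ large. The next two smaller indices with this property have the form $n'=n-S_k$ and $n''=n'-S_{k'}$. One half of $\pi_{n'}(H)$ has length $v_k$, so $k'\le Q(k+1)$. Equality would give $|\pi_{n''}(H)|\ge v_{k'}>d_1$, which is impossible for large $n''$. Hence $v_k<d_{k'}$, and the image under $T^{n'-n''}$ of the shorter half of $\pi_{n'}(H)$ does not contain $0$. By \cite[Theorem 1]{BrBr}, as stated in \cite[Proposition 3.4]{AABC}, this implies that $H$ is an arc, a $\sin(1/x)$-continuum or a double $\sin(1/x)$-continuum. These continua are decomposable, and each of their points lies in an arc. Since every point of $X_s$ lies in some such $H$, both remaining claims follow.
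\end{proof}

\end{document}
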